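\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\begin{document}

\title{Phase-Only Switching of Optomechanically Induced Transparency at Exceptional Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve optomechanically induced transparency in a microresonator coupled to any number of passive nanoparticles, and find a slow-to-fast light switch that changes only the phase of the signal. With a resonant pump running against the probe, moving the particles reverses the group delay while the optical resonances, the mechanical linewidth $\gamma_m$ and, at high mechanical quality factor, the power spectrum of the probe stay the same. Both states are linearly stable at any pump power. We prove that every particle switch preserving the bare spectrum and the mechanical response changes the delay by at most $4/(\gamma_m\sqrt{\mathcal T})$ at relative transmission $\mathcal T$, and that equality requires an exceptional point (EP). One four-particle device attains the bound for all $0<\mathcal T\le1$. Two particles suffice to switch a delay on and off at flat, nearly unit transmission.
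\end{abstract}


\maketitle

\section{Introduction}

Cavity optomechanics (COM) gives light access to the long lifetime of mechanical motion \cite{AKM2014}. A well-known example is optomechanically induced transparency (OMIT), in which a probe interferes with the motional sideband of a pump \cite{Agarwal2010,Weis2010,Safavi2011}. The steep dispersion of this interference has been used to delay and advance signals \cite{Safavi2011,Zhou2013}, and the delay changes sign when a transmission zero crosses the real frequency axis \cite{Liu2021}. For signal processing, one would like to change the delay without changing the filter that the signal sees. Such phase-only changes are known for coupled optical rings, where reflecting a zero in the real axis preserves the amplitude response \cite{Zhou2013b}.

Exceptional points (EPs), at which two eigenmodes merge, offer another means of control. In a whispering-gallery-mode (WGM) resonator, two nanoparticles can make the backscattering one-way and so create an EP of either chirality \cite{Wiersig2011,Peng2016,Chen2017}. These EPs lead to chiral absorbers \cite{Sweeney2019}, and their chirality has been used to select transparency or absorption in coupled resonators \cite{Wang2020}.

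L\"u \emph{et al.} brought the two subjects together and showed that the angle between two nanoparticles can switch an OMIT probe from slow to fast light \cite{Lu2018}. Related switches have since been proposed with tunable loss \cite{Zhang2018}, with spinning resonators \cite{Peng2023}, and on exceptional surfaces \cite{Pan2024}. In Refs.~\cite{Lu2018,Zhang2018,Pan2024} the reversal of the delay comes with a large change of the transmission spectrum. To our knowledge, it has not been shown that an EP is necessary or optimal for any such switch.

Here we remove the change of spectrum and establish the role of the EP. We first prove that in the red-sideband scheme of Ref.~\cite{Lu2018} the EP is practically indistinguishable from an ordinary degeneracy. We then reverse the pump and tune it to resonance. Moving the particles now reflects a transmission zero while every pole stays fixed, so that the slow and fast states have the same power spectrum. This works at any sideband resolution and with a fixed pump. Finally, we find the largest change of delay allowed to any switch that preserves the bare spectrum and the mechanical response, and prove that it is reached only at EPs. All results are analytical.

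\section{Theoretical model}

We use the model of Ref.~\cite{Lu2018}, extended to any number of particles and to both pump directions. A resonator of frequency $\omega_a$ supports clockwise (CW) and counterclockwise (CCW) modes with azimuthal number $m$. Their amplitude decay rate is $\gamma_a=\gamma_i+\gamma_{\rm ex}/2$, where $\gamma_i\ge0$ is intrinsic and $\gamma_{\rm ex}$ is due to the fiber. Both modes couple with strength $g$ to a mechanical mode of frequency $\omega_m$, damping rate $\gamma_m$ and mass $m_{\rm eff}$. Particles of complex strength $\epsilon_n$ at angles $\beta_n$ give the scattering rates \cite{Wiersig2011}
\begin{equation}
J_{1,2}=\sum_n\epsilon_ne^{\mp2im\beta_n},
\end{equation}
from CCW to CW and from CW to CCW, respectively. The particles are passive, $\mathrm{Im}\,\epsilon_n\le0$, and add the loss $\gamma_s=-\sum_n\mathrm{Im}\,\epsilon_n$.

Let $\bm a=(a_{\rm cw},a_{\rm ccw})^T$, with unit vectors $\bm e_1$ and $\bm e_2$. The probe, of frequency $\omega_l+\xi$, drives the CW mode. The pump, of frequency $\omega_l$ and photon flux $E_l^2=P_l/\hbar\omega_l$, enters through one end of the fiber. It either copropagates ($k=1$) or counterpropagates ($k=2$) with the probe. In the frame of the pump, the mean fields obey
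\begin{align}
\dot{\bm a}={}&-[K-ig(x-\bar x)]\bm a\nonumber\\
&+\sqrt{\gamma_{\rm ex}}\,(E_l\bm e_k+E_pe^{-i\xi t}\bm e_1),\nonumber\\
\ddot x={}&-\gamma_m\dot x-\omega_m^2x+\frac{\hbar g}{m_{\rm eff}}\bm a^\dagger\bm a,
\label{eq:eom}
\end{align}
where $\bar x$ is the static displacement and
\begin{equation}
K=\begin{pmatrix}f_0&iJ_1\\ iJ_2&f_0\end{pmatrix},\qquad f_0=\gamma+i\Delta .
\end{equation}
Here $\gamma=\gamma_a+\gamma_s$ and $\Delta=\omega_a-\omega_l+\sum_n\mathrm{Re}\,\epsilon_n-g\bar x$. We treat $\Delta$ as the controlled parameter, as it is when the resonance is locked to the pump.

Each particle adds a positive semidefinite matrix to $K+K^\dagger$. Hence
\begin{equation}
K+K^\dagger\ge2\gamma_a,\qquad |J_1-J_2^*|\le2\gamma_s .
\label{eq:passive}
\end{equation}
The eigenvalues of $K$ are $f_0\pm i\sqrt q$, with $q=J_1J_2$. An EP occurs when exactly one of $J_1,J_2$ vanishes. The other is then at most $2\gamma_s$ in modulus, a known consequence of passivity \cite{Wiersig2022}.

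The optical response is given by
\begin{equation}
G(\xi)=(K-i\xi)^{-1}=\frac1d\begin{pmatrix}f&-iJ_1\\-iJ_2&f\end{pmatrix},
\end{equation}
with $f=f_0-i\xi$ and $d=f^2+q$. We write $G_0$ and $d_0$ for the values at $\xi=0$. The steady field is $\bar{\bm a}=\sqrt{\gamma_{\rm ex}}E_lG_0\bm e_k$. We insert $x=\bar x+\delta x\,e^{-i\xi t}+\delta x^*e^{i\xi t}$ and $\bm a=\bar{\bm a}+\delta\bm a^-e^{-i\xi t}+\delta\bm a^+e^{i\xi t}$ into Eq.~(\ref{eq:eom}). To first order in the probe,
\begin{gather}
\delta\bm a^-=G(\xi)(\sqrt{\gamma_{\rm ex}}E_p\bm e_1+ig\,\delta x\,\bar{\bm a}),\nonumber\\
\delta\bm a^+=ig\,\delta x^*G(-\xi)\bar{\bm a},\nonumber\\
-2i\omega_mm_{\rm eff}D\,\delta x=\hbar g(\bar{\bm a}^\dagger\delta\bm a^-+\delta\bm a^{+\dagger}\bar{\bm a}),
\label{eq:side}
\end{gather}
where
\begin{equation}
D=\frac{\gamma_m\xi}{2\omega_m}(1-iy),\qquad y=\frac{\xi^2-\omega_m^2}{\gamma_m\xi}.
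\end{equation}
Near the mechanical line, $y\simeq2(\xi-\omega_m)/\gamma_m$.

Solving for $\delta x$ gives the probe transmission $t=1-\sqrt{\gamma_{\rm ex}}\,\bm e_1^\dagger\delta\bm a^-/E_p$ as
\begin{equation}
t=t_0+\frac{\gamma_{\rm ex}\lambda AB}{D+\lambda\Sigma},\qquad t_0=1-\frac{\gamma_{\rm ex}f}{d}.
\label{eq:t}
\end{equation}
Here $t_0$ is the bare spectrum, $\lambda=g_0^2\gamma_{\rm ex}E_l^2$, $g_0^2=\hbar g^2/2m_{\rm eff}\omega_m$, and
\begin{gather}
A=\bm e_1^\dagger GG_0\bm e_k,\qquad B=\bm e_k^\dagger G_0^\dagger G\bm e_1,\nonumber\\
\Sigma(\xi)=W(\xi)-W(-\xi)^*,\qquad W=\bm e_k^\dagger G_0^\dagger GG_0\bm e_k .
\end{gather}
The term $\Sigma$ is the dynamical backaction, including both sidebands.

Let $j$ be the rate at which the pump is backscattered, i.e., $j=|J_2|$ for $k=1$ and $j=|J_1|$ for $k=2$. Multiplying the matrices, we find
\begin{equation}
AB=\frac{1}{|d_0|^2d^2}\begin{cases}(ff_0-q)(ff_0^*+j^2),&k=1,\\ (f+f_0)(j^2f-qf_0^*),&k=2,\end{cases}
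\label{eq:AB}
\end{equation}
and, for either direction,
\begin{equation}
W=\frac{f|f_0|^2-qf_0^*+j^2(f+f_0)}{|d_0|^2d}.
\label{eq:W}
\end{equation}
The particles thus enter only through $f_0$, $q$ and $j$. The bare spectrum contains $f_0$ and $q$ but not $j$, which is the quantity we shall switch. We characterize the probe by its relative transmission and group delay,
\begin{equation}
\mathcal T=|t/t_0|^2,\qquad \tau_g=\frac{d\arg t}{d\xi}.
\end{equation}

\section{Results and discussions}

We begin with the scheme of Ref.~\cite{Lu2018}, in which a red-detuned pump copropagates with the probe. Let $t$ be the transmission at an EP. Let $t_{\rm d}$ be that of an ordinary degenerate resonator, with $J_1=J_2=0$ and the same $\gamma$ and $\Delta$. If $J_2=0$, Eqs.~(\ref{eq:AB}) and (\ref{eq:W}) give $t=t_{\rm d}$ exactly. If $J_1=0$, suppose that $\gamma\le\Delta/2$, $|\xi-\Delta|\le\Delta/2$ and $\zeta\equiv j^2/\gamma\Delta\le1/40$. Then, \emph{at every pump power},
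\begin{equation}
|t-t_{\rm d}|\le7\zeta\,\gamma_{\rm ex}/\gamma .
\label{eq:nogo}
\end{equation}

To prove this, put $\tilde f=\gamma-i(\Delta+\xi)$, $\Lambda=\lambda/|f_0|^2$ and $N=D+\Lambda(1/f-1/\tilde f)$. Equation~(\ref{eq:t}) with $q=0$ reads
\begin{gather}
t_{\rm d}-t_0=\frac{\gamma_{\rm ex}\Lambda}{f^2N},\qquad \frac{t-t_0}{t_{\rm d}-t_0}=\frac{1+z_1}{1+z_2},\nonumber\\
z_1=\frac{j^2}{f_0^*f},\quad z_2=\frac{j^2\Lambda}{|f_0|^2N}\left[\frac{f+f_0}{f^2}-\frac{\tilde f+f_0^*}{\tilde f^2}\right].
\end{gather}
Since $\mathrm{Re}\,D>0$, we have $|N|\ge4\gamma\Delta\xi\Lambda/|f\tilde f|^2$. In the stated range this gives
$$\frac{\Lambda}{|f^2N|}\le\frac{|\tilde f|^2}{4\gamma\Delta\xi}\le\frac{5}{4\gamma}.$$
In the same range $|f+f_0|\le1.81\Delta$, $|\tilde f+f_0^*|\le3.65\Delta$ and $|f/\tilde f|^2\le2/9$, so the square bracket is at most $3\Delta/|f|^2$ in modulus. Hence $|z_1|\le\zeta$ and $|z_2|\le4\zeta$. It follows that $|t-t_{\rm d}|\le(5\gamma_{\rm ex}/4\gamma)\,5\zeta/(1-4\zeta)$, which implies Eq.~(\ref{eq:nogo}).

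For the EP of Ref.~\cite{Lu2018}, where $j\simeq0.003\gamma_a$, $\gamma\simeq1.2\gamma_a$, $\gamma_{\rm ex}=\gamma_a$ and $\Delta\gtrsim23\gamma_a$, the bound is about $2\times10^{-6}$. The switch found there therefore comes from closing the mode splitting, and an ordinary degeneracy would give the same result. Stronger particles help little, because passivity imposes $\zeta\le4\gamma/\Delta$.

We now tune the pump to resonance and take $q$ to be real,
\begin{equation}
\Delta=0,\qquad \mathrm{Im}\,q=0 .
\label{eq:res}
\end{equation}
Then $W$ is a rational function of $-i\xi$ with real coefficients, and so $\Sigma\equiv0$ for every $j$. The familiar absence of dynamical backaction on resonance \cite{AKM2014} thus survives asymmetric backscattering. Eliminating the optical variables shows that the characteristic polynomial of the linearized system is proportional to $d(\xi)d(-\xi)^*(D+\lambda\Sigma)$. With $\Sigma\equiv0$, its roots are those of the undriven system, and all of them are damped by Eq.~(\ref{eq:passive}) and $\gamma_m>0$. The steady state is therefore linearly stable at any pump power, and no pole depends on $j$.

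The powers needed below are proportional to $\gamma_m$. By the high-$Q$ limit we mean $\gamma_m\to0$ with $\lambda/\gamma_m$ and all other rates fixed. In this limit
\begin{equation}
t=t_0(\xi)\,\frac{1-c-iy}{1-iy}+O(\gamma_m),
\label{eq:line}
\end{equation}
uniformly for all $\xi>0$, where
\begin{equation}
c=-\frac{2\gamma_{\rm ex}\lambda}{\gamma_m}\,\frac{AB}{t_0}\bigg|_{\xi=\omega_m}.
\end{equation}
This is well defined whenever $\gamma_s>0$, because $\mathrm{Im}(d-\gamma_{\rm ex}f)=(\gamma_{\rm ex}-2\gamma)\omega_m\neq0$ at $\xi=\omega_m$.

To check the error, note that the remainder in Eq.~(\ref{eq:line}) is exactly $\gamma_mh(\xi)/2D$, with
$$h=\frac{2\gamma_{\rm ex}\lambda}{\gamma_m}AB+\frac{c\,t_0\,\xi}{\omega_m}.$$
The function $h$ is independent of $\gamma_m$, vanishes at $\omega_m$ and has a bounded derivative. Since $|D|\ge|\xi-\omega_m|/2$, the remainder is at most $\gamma_m\sup|h'|$. At fixed $y$ its derivative stays bounded, because $|D|\ge\gamma_m\xi/2\omega_m$. Wherever $\mathcal T\ne0$ we therefore have
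\begin{equation}
\tau_g=\frac{2}{\gamma_m}\left[\frac1{1+y^2}-\mathrm{Re}\frac1{1-c-iy}\right],
\label{eq:tau}
\end{equation}
up to a term that stays finite as $\gamma_m\to0$. All transmissions and delays below refer to this limit.

Next we let the pump counterpropagate. From now on $f=\gamma-i\omega_m$ and $d=f^2+q$ are taken at the mechanical frequency. Equation~(\ref{eq:AB}) gives
\begin{gather}
c=\frac{2g_0^2\gamma_{\rm ex}^2E_l^2}{\gamma_md_0^2}\,\Phi\left(j^2-\frac{q\gamma}{f}\right),\nonumber\\
\Phi=-\frac{f(f+\gamma)}{d\,(d-\gamma_{\rm ex}f)}.
\label{eq:c}
\end{gather}
Changing $j$ moves the zero of Eq.~(\ref{eq:line}) along a straight line. The power spectrum is preserved if the zero moves to its mirror image, that is, if $\mathrm{Im}\,c$ stays fixed and $1-\mathrm{Re}\,c$ changes sign. The first condition means that $\Phi$ is real, and we now show that the fiber coupling can always be chosen to achieve this.

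Take $q\le0$ and define
$$\Omega=\omega_m/\gamma,\qquad u=1+q/\gamma^2,\qquad w=1/(1+\Omega^2).$$
Equation~(\ref{eq:passive}) ensures that $0<u\le1$. We write $\Phi^{-1}=-X(Y-\gamma_{\rm ex})$, with
\begin{align}
X&=\frac{d}{f+\gamma}=\gamma\,\frac{2u-i\Omega(\Omega^2+4-u)}{\Omega^2+4},\nonumber\\
Y&=\frac df=\gamma\,\frac{\Omega^2+u-i\Omega(\Omega^2+2-u)}{\Omega^2+1}.
\end{align}
Then $\Phi$ is real if and only if $\gamma_{\rm ex}=\mathrm{Im}(XY)/\mathrm{Im}X$, i.e.,
\begin{equation}
\frac{\gamma_{\rm ex}}{\gamma}=\frac{\Omega^4+(4+2u)\Omega^2+u(8-3u)}{(\Omega^2+1)(\Omega^2+4-u)}.
\label{eq:match}
\end{equation}
The right side is positive, increases with $u$, and equals $1+2/(\Omega^2+3)<5/3$ at $u=1$. More than $\gamma/6$ is thus left for $\gamma_i+\gamma_s$, so the condition is compatible with passivity at any sideband resolution. For $\Omega\gg1$ it reduces to critical coupling.

Under Eq.~(\ref{eq:match}) we have $Y-\gamma_{\rm ex}=-X^*\,\mathrm{Im}Y/\mathrm{Im}X$. Hence $\Phi=\mathrm{Im}X/(|X|^2\,\mathrm{Im}Y)$ is positive. The bare transmission at the mechanical line is
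\begin{equation}
T_0=\frac{|Y-\gamma_{\rm ex}|^2}{|Y|^2}=\frac{\Omega^2+4}{\Omega^2+1}\left(\frac{\Omega^2+2-u}{\Omega^2+4-u}\right)^2,
\label{eq:T0}
\end{equation}
which is $1-O(\Omega^{-2})$ for resolved sidebands.

Consider two arrangements with the same $\gamma$ and $q$, and with $j_+>j_-\ge0$. We fix the pump flux at
\begin{equation}
E_l^2=\frac{\gamma_md_0^2}{g_0^2\gamma_{\rm ex}^2\Phi S},\qquad S=j_+^2+j_-^2+2w|q| .
\label{eq:power}
\end{equation}
Since $\gamma/f=w(1+i\Omega)$, Eq.~(\ref{eq:c}) becomes $c_\pm=1\pm\rho+i\nu$, where
\begin{equation}
\rho=\frac{j_+^2-j_-^2}{S}\in(0,1],\qquad \nu=\frac{2w\Omega|q|}{S}.
\end{equation}
Equations~(\ref{eq:line}) and (\ref{eq:tau}) now give our first main result,
\begin{gather}
\mathcal T_+=\mathcal T_-=\frac{\rho^2+(y+\nu)^2}{1+y^2},\nonumber\\
\tau_\pm=\frac2{\gamma_m}\left[\frac1{1+y^2}\pm\frac{\rho}{\rho^2+(y+\nu)^2}\right].
\label{eq:switch}
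\end{gather}
\emph{The two states have the same power spectrum at every probe frequency above the pump. At $y=-\nu$, the state $+$ gives slow light and, for $\rho<1$, the state $-$ gives fast light.}

Two particles are enough to realize this switch. Place a lossy particle, $\epsilon_1=\epsilon'-i\gamma_s$, at angle $0$. Place a lossless one, with real $\epsilon_2>|\epsilon'|$, at an angle $\beta$ such that $\cos2m\beta=-\epsilon'/\epsilon_2$. With $b=\epsilon_2\sin2m\beta$, we obtain
\begin{equation}
J_{1,2}=-i(\gamma_s\pm b),\qquad q=b^2-\gamma_s^2 .
\end{equation}
For $0<b\le\gamma_s$, moving the second particle from $\beta$ to $-\beta$ exchanges $J_1$ and $J_2$, so that $j_\pm=\gamma_s\pm b$. For $\Omega\gg1$ we have $\nu\to0$, and the transmission at the line center becomes
\begin{equation}
T\to\left(\frac{|J_1|^2-|J_2|^2}{|J_1|^2+|J_2|^2}\right)^2 .
\end{equation}
The switch thus becomes more transparent as the backscattering becomes more one-sided.

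At the EP, $b=\gamma_s$, we have $\rho=1$ and $\nu=0$ for any $\Omega$, and
\begin{equation}
t_-=t_0,\qquad t_+=-t_0\,\frac{1+iy}{1-iy}.
\label{eq:flat}
\end{equation}
Neither state shows a dip or a peak, yet the delay at $y=0$ jumps from $0$ to $4/\gamma_m$. The mechanism is simple. For one chirality, neither the pump nor its motional sideband can reach the CW mode, so the probe output is untouched. For the other, the sideband reaches the output with twice the amplitude of the probe and the opposite sign.

A lossless particle is not essential for Eq.~(\ref{eq:flat}). Any pair $\epsilon_n=\epsilon_0e^{-i\varphi_n}$ with $\sin(\varphi_1-\varphi_2)\neq0$ has $J_2=0$ at $e^{2im\beta}=-\epsilon_1/\epsilon_2$. There $|J_1|=2\epsilon_0|\sin(\varphi_1-\varphi_2)|$, and the mirror position gives the opposite EP.

With two such pairs, the delay can be tuned without leaving $q=0$. Set both pairs to $J_2=0$ and rotate one of them rigidly by an angle $\psi$. Then $J_2$ stays zero, $\gamma$ is constant, and $j=j_{\max}|\cos m\psi|$. Choose the flux (\ref{eq:power}) with $S=j_{\max}^2$. This gives $c=1+\cos2m\psi$, so at $y=0$
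\begin{equation}
\mathcal T=\cos^22m\psi,\qquad \tau_g=\frac2{\gamma_m}\left(1+\frac1{\cos2m\psi}\right).
\label{eq:four}
\end{equation}
The angles $\psi$ and $\pi/2m-\psi$ form a phase-only switch whose delays differ by $4/(\gamma_m\sqrt{\mathcal T})$. A single pump power serves for every $0<\mathcal T\le1$, and the steady state is stable at every intermediate angle.

We now show that this is optimal and that the EP cannot be dispensed with. Consider any two passive arrangements $a$ and $b$, with any number of particles, in the same resonator. The fiber coupling and the pump power and direction are arbitrary but common to both. Call the switch \emph{hidden} if it changes $t$ but leaves the functions $t_0(\xi)$ and $\Sigma(\xi)$ unchanged. Such a switch cannot be seen in the bare spectrum or in the mechanical susceptibility. Our second main result is the following.

\emph{Every hidden switch satisfies Eq.~(\ref{eq:res}). In the high-$Q$ limit, at any $y$ where both transmissions are nonzero,}
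\begin{equation}
|\tau_a-\tau_b|\le\frac2{\gamma_m}\left(\frac1{\sqrt{\mathcal T_a}}+\frac1{\sqrt{\mathcal T_b}}\right).
\label{eq:bound}
\end{equation}
\emph{Equality holds if and only if the pump counterpropagates, $J_1J_2=0$, the coupling obeys Eq.~(\ref{eq:match}), $y=0$, and $c_a$ and $c_b$ lie on opposite sides of $1$.}

For the proof, note that $\gamma_{\rm ex}/(1-t_0)$ equals $f_0-i\xi+q/(f_0-i\xi)$. Its expansion at large $\xi$ determines $f_0$ and $q$, so these are common to both states. Since $t$ changes, $j_a\ne j_b$. This requires $\gamma_s>0$, since otherwise Eq.~(\ref{eq:passive}) gives $j^2=|q|$ in both states. With $s=-i\xi$, Eq.~(\ref{eq:W}) yields
\begin{equation}
W_a-W_b=\frac{j_a^2-j_b^2}{|d_0|^2}\left(s+\frac{d_0}{s+2f_0}\right)^{-1}.
\end{equation}
Therefore $\Sigma_a\equiv\Sigma_b$ if and only if $d_0/(s+2f_0)\equiv d_0^*/(s+2f_0^*)$. As $d_0\ne0$, this means that $f_0$ and $d_0$ are real, which is Eq.~(\ref{eq:res}).

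Equations~(\ref{eq:line}) and (\ref{eq:tau}) then apply to both states, and the first term of Eq.~(\ref{eq:tau}) cancels in $\tau_a-\tau_b$. Using $|1-c-iy|^2=\mathcal T(1+y^2)$, we obtain Eq.~(\ref{eq:bound}) with an extra factor $(1+y^2)^{-1/2}$ on the right. Equality in Eq.~(\ref{eq:bound}) thus holds exactly when $y=0$ and the numbers $1-c_a$ and $1-c_b$ are real and of opposite sign.

For $k=1$, Eq.~(\ref{eq:AB}) shows that $c_a$ and $c_b$ are nonzero, with
$$\frac{c_a}{c_b}=\frac{\gamma f+j_a^2}{\gamma f+j_b^2}.$$
This ratio is not real, because $\mathrm{Im}f\ne0$ and $j_a\ne j_b$. A copropagating pump therefore never gives equality. For $k=2$, Eq.~(\ref{eq:c}) shows that $c_a-c_b$ is real only if $\Phi$ is real. Then $c_a$ is real only if $q/f$ is real, that is, only if $q=0$. With $q=0$, the reality of $\Phi$ is Eq.~(\ref{eq:match}). Conversely, these conditions make both $c_a$ and $c_b$ real. This completes the proof.

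When $q=0$, every state with $j\ne0$ is an EP, and at least one of the two states is of this kind. For equal transmissions below $1$, equality requires $c=1\pm\sqrt{\mathcal T}>0$, so both states are EPs. Equation~(\ref{eq:four}) shows that the bound is attained for every $0<\mathcal T\le1$. Moreover, a hidden switch with $\mathcal T\equiv1$ in both states must have $1-c_{a,b}=\pm1$, which is a case of equality. Thus \emph{a hidden switch without a dip or a peak exists only at an EP}. Hermitian backscattering gives no hidden switch at all.

The power required is moderate. At $q=0$ we have $\Phi=(\Omega^2+3)/[\gamma^2(\Omega^2+1)^2]$, and Eq.~(\ref{eq:power}) becomes
\begin{equation}
E_l^2=\frac{\gamma_m\gamma^4}{g_0^2S}\,\frac{(\Omega^2+3)(\Omega^2+1)^2}{(\Omega^2+5)^2}.
\label{eq:powerEP}
\end{equation}
For $\Omega\gg1$, $\gamma_i\ll\gamma$ and the strongest passive EP, $S=4\gamma_s^2$, this tends to $\gamma_m\omega_m^2/g_0^2$. The same flux gives a cooperativity of only $2$ in ordinary OMIT at critical coupling.

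As an example, we take the resonator of Ref.~\cite{Lu2018} and read its quoted frequencies as rates in s$^{-1}$. It has radius $R=34.5\,\mu$m, $\omega_a=193\,$THz, $g=\omega_a/R$, $m_{\rm eff}=50\,$ng, $\omega_m=147\,$MHz, $\gamma_m=0.24\,$MHz and $\gamma_i\simeq3.2\,$MHz. The choice $\Omega=7$ requires $\gamma_{\rm ex}\simeq21.8\,$MHz and $\gamma_s\simeq6.9\,$MHz. With $S=4\gamma_s^2$, Eqs.~(\ref{eq:T0}) and (\ref{eq:powerEP}) give $T_0\simeq0.98$ and $P_l\simeq1.0\,$mW. Two particles then switch a delay of $16.7\,\mu$s on and off at $98\%$ transmission. Four particles, at the same power, switch between $+20.1\,\mu$s and $-3.5\,\mu$s at $49\%$ transmission. The static shift $g\bar x$ differs between the two states by at most about $0.15\gamma$, which the lock must follow.

Several limitations should be noted. The mechanical line lies on a nearly transparent background, rather than inside the cavity dip, and its bandwidth is set by $\gamma_m$. A resonant pump does not cool the motion, so the scheme is meant for signals well above the mechanical noise. The power scales as $1/S$, which calls for particles with quite different loss angles $\varphi_n$; the nearly identical tips of Ref.~\cite{Lu2018} would not do. A strictly negative delay in Eq.~(\ref{eq:switch}) still needs $\rho<1$, and hence a dip. Finally, the necessity of the EP concerns hidden switching by particles with one fixed pump. It does not extend to schemes that vary the pump, drive both ends of the fiber, or alter the bare spectrum.

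\section{Conclusion}

We have solved OMIT in a WGM resonator with an arbitrary arrangement of passive nanoparticles. In the usual red-sideband scheme with resolved sidebands, the EP has almost no effect beyond that of an ordinary degeneracy. With a resonant, counterpropagating pump, the particles instead switch the probe between slow and fast light at fixed power spectrum and without dynamical backaction. Among all switches that preserve the bare spectrum and the mechanical response, EPs alone give the largest change of delay, $4/(\gamma_m\sqrt{\mathcal T})$, and they alone allow a flat transmission in both states. These results give EPs a provable role in the optomechanical control of light propagation.

\begin{thebibliography}{99}

\bibitem{AKM2014}
M. Aspelmeyer, T. J. Kippenberg, and F. Marquardt, Cavity optomechanics, Rev. Mod. Phys. \textbf{86}, 1391 (2014).

\bibitem{Agarwal2010}
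G. S. Agarwal and S. Huang, Electromagnetically induced transparency in mechanical effects of light, Phys. Rev. A \textbf{81}, 041803(R) (2010).

\bibitem{Weis2010}
S. Weis \emph{et al.}, Optomechanically induced transparency, Science \textbf{330}, 1520 (2010).

\bibitem{Safavi2011}
A. H. Safavi-Naeini \emph{et al.}, Electromagnetically induced transparency and slow light with optomechanics, Nature (London) \textbf{472}, 69 (2011).

\bibitem{Zhou2013}
X. Zhou \emph{et al.}, Slowing, advancing and switching of microwave signals using circuit nanoelectromechanics, Nat. Phys. \textbf{9}, 179 (2013).

\bibitem{Liu2021}
Y. Liu \emph{et al.}, Optomechanical anti-lasing with infinite group delay at a phase singularity, Phys. Rev. Lett. \textbf{127}, 273603 (2021).

\bibitem{Zhou2013b}
X. Zhou, L. Zhang, W. Pang, H. Zhang, Q. Yang, and D. Zhang, Phase characteristics of electromagnetically induced transparency analogue in coupled resonant systems, arXiv:1310.7926.

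\bibitem{Wiersig2011}
J. Wiersig, Structure of whispering-gallery modes in optical microdisks perturbed by nanoparticles, Phys. Rev. A \textbf{84}, 063828 (2011).

\bibitem{Peng2016}
B. Peng \emph{et al.}, Chiral modes and directional lasing at exceptional points, Proc. Natl. Acad. Sci. USA \textbf{113}, 6845 (2016).

\bibitem{Chen2017}
W. Chen, \c{S}. K. \"Ozdemir, G. Zhao, J. Wiersig, and L. Yang, Exceptional points enhance sensing in an optical microcavity, Nature (London) \textbf{548}, 192 (2017).

\bibitem{Sweeney2019}
W. R. Sweeney, C. W. Hsu, S. Rotter, and A. D. Stone, Perfectly absorbing exceptional points and chiral absorbers, Phys. Rev. Lett. \textbf{122}, 093901 (2019).

\bibitem{Wang2020}
C. Wang \emph{et al.}, Electromagnetically induced transparency at a chiral exceptional point, Nat. Phys. \textbf{16}, 334 (2020).

\bibitem{Lu2018}
H. L\"u, C. Wang, L. Yang, and H. Jing, Optomechanically induced transparency at exceptional points, Phys. Rev. Applied \textbf{10}, 014006 (2018); arXiv:1807.06838.

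\bibitem{Zhang2018}
H. Zhang, F. Saif, Y. Jiao, and H. Jing, Loss-induced transparency in optomechanics, arXiv:1807.10538.

\bibitem{Peng2023}
M. Peng, H. Zhang, Q. Zhang, T.-X. Lu, I. M. Mirza, and H. Jing, Nonreciprocal slow or fast light in anti-$\mathcal{PT}$-symmetric optomechanics, arXiv:2302.13627.

\bibitem{Pan2024}
Y. Pan \emph{et al.}, Optomechanically induced transparency on exceptional surfaces, arXiv:2404.18526.

\bibitem{Wiersig2022}
J. Wiersig, Response strengths of open systems at exceptional points, Phys. Rev. Research \textbf{4}, 023121 (2022).

\end{thebibliography}
\end{document}
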